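# Invariant critical points and a conjecture of Roberts

Claude

*Autonomous unpublished manuscript*

## Introduction

In [MvS] Montaldi and van Straten defined a multiplicity for critical points of functions invariant under $\mathbf C^*$. The general problem is as follows. Let $G$ be the complexification of a compact Lie group $G_c$, let $V$ be the complexification of a real representation, and let $f$ be an invariant holomorphic germ on $V$. If $\dim G>0$, the critical points of $f$ are usually not isolated. Suppose that they have isolated image in the quotient $V/\!/G$. Then
$$\mu_G(f)=\dim_{\mathbf C}(\mathcal O_V/Jf)^G$$
is finite, and a generic invariant deformation of $f$ has a finite number $\nu(f)$ of closed critical orbits near the origin, all nondegenerate.

M. Roberts conjectured that $\mu_G$ is conserved under invariant deformations, or equivalently that $\mu_G(f)=\nu(f)$; see the introduction of [MvS], and [BR] for the setting. For finite groups this follows from the work of Wall [W] and Roberts [R]. The case of the circle is due to Montaldi and van Straten. To our knowledge it has remained open even for tori of higher rank and for $SO(3)$.

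In this paper we decide the conjecture for every compact group. *It holds for all real representations of $G_c$ if and only if the Lie algebra of $G_c$ does not contain $\mathfrak{so}(4)$* (Theorem 4.5). Thus it is true for all tori and for $SU(2)$, $O(3)$, $SU(3)$ and $U(3)$, and it is false for $SO(4)$. We also give an algebraic formula for $\nu(f)$ which is valid for every connected group.

In section 1 we recall how the conjecture translates into a Cohen–Macaulay property, and show that it passes to subgroups.

In section 2 we prove the formula for $\nu(f)$ (Theorem 2.5). Equivariant differential forms are polynomial functions on the Lie algebra $\mathfrak g$, so we may take their cohomology with supports in a subset of $\mathfrak g$. Supports at the origin give $\mu_G(f)$, and we show that supports in the nilpotent cone give $\nu(f)$. The proof uses Teleman's weight argument on Kirwan–Ness strata [T] and a vanishing theorem from Saito's theory. Its dimension estimate is of the kind used for symmetric quivers and quotient stacks in [MR] and [He]. Hodge modules and the Grothendieck–Springer map were used to prove a Cohen–Macaulay property by Ginzburg [G].

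In section 3 we express $\mu_G(f)-\nu(f)$ in terms of the nonzero nilpotent orbits. In section 4 we show that this difference vanishes in types $A_1$ and $A_2$. We then give a representation of $SO(3)\times SO(3)$ of dimension 30 in which it equals $1$ whenever $f$ has no quadratic terms (Theorem 4.4).

## 1. The invariant Jacobian algebra

Throughout, $G$ is complex reductive and $V$ is *orthogonal*, that is, it has a nondegenerate invariant quadratic form. These are exactly the complexified real representations. They are also the self-dual representations in which each irreducible of symplectic type has even multiplicity. It follows that the slice representations of $V$ are orthogonal.

We use two theorems of Luna: the slice theorem [L1], and the finiteness of $V^H/\!/Z_G(H)\to V/\!/G$ for reductive $H\subset G$ [L2].

Homogeneous generators $p_1,\dots,p_s$ of $\mathbf C[V]^G$ embed $Y=V/\!/G$ in $\mathbf C^s$. Let $\Theta=(\mathbf C[V]\otimes V)^G$ be the module of equivariant vector fields. For $f$ in the analytic local ring $\mathcal O_{Y,y}$ put
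$$\mu_G(f,y)=\dim \mathcal O_{Y,y}/\Theta f .$$
At $y=0$ this is $\mu_G(f)$. We say that it is *conserved* in a deformation if the corresponding quotient ring is flat over the base.

A closed critical orbit is *nondegenerate* if the Hessian is nondegenerate on a slice. At such an orbit $\mu_G=1$. Put $F=\sum a_ip_i$, and let $LC\subset Y\times\mathbf C^s$ be the scheme defined by $\Theta F$. The next statement is of a type familiar from [BR].

**Proposition (1.1)** *Suppose $0<\mu_G(f,y)<\infty$. Extend $f$ to a germ on $\mathbf C^s$, and put $f_t=f+\sum t_ip_i$.*

*1) For small generic $t$, the closed critical orbits of $f_t$ over a neighborhood of $y$ are nondegenerate. Their number $\nu(f,y)$ is at most $\mu_G(f,y)$.*

*2) The following are equivalent: $\mu_G(f,y)=\nu(f,y)$; the number $\mu_G$ is conserved in every deformation of $f$; the scheme $LC$ is Cohen–Macaulay at $(y,df(y))$.*

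**Proof.** A closed orbit is critical if and only if the function is critical along its Luna stratum. So the set $LC$ is the union of the conormal bundles of the strata, and has pure dimension $s$. The critical points of $f_t$ correspond to the points $(y',a)\in LC$ with $a-df(y')=t$. By Sard's theorem, $f_t$ is Morse on each stratum for generic $t$.

The slice at a closed orbit with stabilizer $H$ is the sum of the tangent space of the stratum and a representation $W'$ without fixed vectors. The Hessian of $f_t$ is block diagonal. Its $W'$-block is that of $\sum a_ip_i$, because the $dp_i$ vanish on $W'$. By the slice theorem, every $H$-invariant quadratic form on $W'$ occurs as $a$ runs through the conormal space. Since $W'$ is orthogonal, this block degenerates only on a subset of $LC$ of dimension less than $s$, which a generic $t$ avoids.

Thus $\nu$ is the multiplicity of the system of parameters $a_i-\partial_if$ on $LC$, and $\mu_G$ is its colength. Hence $\mu_G\ge\nu$, with equality exactly in the Cohen–Macaulay case. In that case the parameters form a regular sequence, so any deformation of them has flat quotient. Finally, conservation in the family $f_t$ gives $\mu_G=\nu$. ∎

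Say that $G$ has *property* (R) if $\mu_G(f)=\nu(f)$ for every orthogonal $V$ and every $f\in\mathcal O_{Y,0}$ with $\mu_G(f)<\infty$.

**Lemma (1.2)** *1) There are homogeneous $f$ of arbitrarily large degree with $\mu_G(f)<\infty$.*

*2) If $G$ has (R), then $LC$ is Cohen–Macaulay for every $V$.*

*3) Property (R) passes to quotients and to reductive subgroups, and from the identity component $G^0$ to $G$.*

**Proof.** 1) Let $d_i=\deg p_i$, let $D>\max d_i$ be a common multiple of the $d_i$, and let $f$ be a generic combination of the $p_i^{D/d_i}$. By Euler's identity and Bertini's theorem, all critical points of $f$ lie in the null cone.

2) Applying 1.1 to this $f$ shows that $LC$ is Cohen–Macaulay at $(0,0)$. The action $(v,a_i)\mapsto(\tau v,\tau^{D-d_i}a_i)$ contracts $LC$ to that point.

3) The case of quotients is clear. The families of algebras for $G$ are the $G/G^0$-invariants of those for $G^0$, so they inherit flatness.

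Now let $H\subset G$ be reductive, and let $f$ be a counterexample on an orthogonal $H$-module $W$. By the Mostow–Palais theorem, some orthogonal $G$-module has a closed orbit with stabilizer $H$. Add to it an orthogonal $G$-module whose restriction contains $W$. The slice is then $W\oplus W'$ for some orthogonal $W'$. Adding to $f$ a nondegenerate invariant form on $W'$ changes neither $\mu_H$ nor $\nu$. By the slice theorem and 1.1, $LC$ fails to be Cohen–Macaulay somewhere, contrary to 2). ∎

## 2. A formula for the number of critical orbits

In sections 2 and 3 the group $G$ is connected, $n=\dim V$ and $m=\dim G$.

Let a linear algebraic group $H$ act on a smooth variety $X$, and let $f$ be an invariant function. Put
$$\mathcal A_{X,H}=\Omega_X^\bullet\otimes\mathbf C[\mathfrak h],\qquad C(X,H,f)=R\Gamma\bigl(H,R\Gamma(X,\mathcal A_{X,H})\bigr).$$
Linear forms on $\mathfrak h$ have degree 2. The differential is $\iota+df\wedge$, where $(\iota\omega)(\xi)$ is the contraction of $\omega(\xi)$ with the vector field of $\xi$. We also allow $f=F$, with coefficients in $\mathbf C[a]$.

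Give $\Omega^p\otimes\operatorname{Sym}^k\mathfrak h^*$ the *Hodge degree* $p+k$. It is preserved by $\iota$ and raised by $df$, and only finitely many Hodge degrees occur in each total degree. Hence, to check that a map preserving Hodge degree is a quasi-isomorphism, we may put $f=0$.

Let $S=\mathbf C[\mathfrak g]$, and let $\mathfrak m\subset S^G$ be the ideal of invariants of positive degree. It defines the nilpotent cone $\mathcal N$. For a locally closed $G$-stable cone $\Xi\subset\mathfrak g$ put
$$K_\Xi(f)=\bigl(\Omega^\bullet_V\otimes R\Gamma_\Xi(S)\bigr)^G,\qquad H_j(K_\Xi)=H^{n-m-j}(K_\Xi),$$
again with $\iota+df\wedge$ added to the differential. For a germ $f$ we extend scalars from $\mathbf C[Y]$ to $\mathcal O_{Y,y}$.

Two cases matter most. First, $K_{\mathcal N}(f)=R\Gamma_{\mathfrak m}C(V,G,f)$. Second, since $\det V$ and $\det\mathfrak g$ are trivial,
$$K_0(f)=(\mathcal O_V\otimes\Lambda V\otimes\operatorname{Sym}\mathfrak g)^G,$$
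with $V$ in homological degree 1 and $\mathfrak g$ in degree 2. In particular $H_0(K_0(f))=\mathcal O_{Y,y}/\Theta f$.

**Lemma (2.1)** *Let $G$ act with finite stabilizers on a smooth variety $U$, with good geometric quotient $Q$ of pure dimension $d$. Let $\pi:Q\to\mathbf C^s$ be projective, and suppose that*
$$\dim\{y:\dim\pi^{-1}(y)\ge k\}\le d-2k\quad\text{for all }k\ge0 .$$
*Then $C(U,G,\sum a_i\pi_i)$ has cohomology only in degree $d$, and this cohomology is a finite Cohen–Macaulay $\mathbf C[y,a]$-module of pure dimension $s$.*

**Proof.** Since the action is locally free, the complex is computed by the sheaves $\tilde\Omega^p$ of orbifold forms on $Q$. Write
$$E=R\pi_*\bigl(\tilde\Omega^\bullet[a],\ \textstyle\sum a_i\,d\pi_i\wedge\bigr)[d].$$

The hypothesis implies that $R\pi_*\mathbf Q[d]$ has perverse degrees $\le0$. The $\tilde\Omega^p$ are the graded pieces of the Du Bois complex [DB]. By Saito [S1], [S2], the complexes $R\pi_*\tilde\Omega^p[d-p]$ are therefore the graded de Rham complexes of a complex of mixed Hodge modules in degrees $\le0$. Hence $R^q\pi_*\tilde\Omega^p=0$ for $p+q>d$, and $E$ has cohomology in degrees $\le0$.

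Partition $U$ into smooth pieces, each mapping submersively onto a smooth subvariety of $\mathbf C^s$. The support of $E$ lies in the union of the conormal bundles of these subvarieties, so it has codimension at least $s$ in $\mathbf C^{2s}$. Thus $R\mathrm{Hom}(E,\mathcal O)$ has cohomology in degrees $\ge s$.

By Grothendieck duality, $R\mathrm{Hom}(E,\mathcal O)$ is $E[-s]$ with $a$ replaced by $-a$. So $E$ is concentrated in degree $0$ and its dual in degree $s$. This is the assertion. ∎

Let $\tilde{\mathfrak g}=\{(x,\mathfrak b):x\in\mathfrak b\}\subset\mathfrak g\times G/B$. We use the standard fact that the fibers of $\tilde{\mathfrak g}\to\mathfrak g$ have dimension $\ge i$ only in codimension $\ge2i$; see [CG]. Put
$$W=V\oplus\mathfrak g,\qquad X=V\times\tilde{\mathfrak g}.$$
Let $\lambda$ be a one-parameter subgroup with centralizer $L$. Then $X^\lambda$ is a union of copies of $V^\lambda\times\tilde{\mathfrak l}$. At a fixed point, the tangent space of $X$ is isomorphic to $W$ as a $\lambda$-module, so it has equally many positive and negative weights.

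**Lemma (2.2)** *Let $U\subset X$ be open and $G$-stable, with finite stabilizers and a geometric quotient. Then the fibers of $U/G\to W/\!/G$ have dimension $\ge k$ only over a set of dimension $\le n-2k$.*

**Proof.** Fix $\lambda$, with centralizer $L$ and parabolic $P$, and write $n_\lambda=\dim V^\lambda$. Let $\Sigma(\lambda,h,i)$ be the set of $w\in W^\lambda$ such that $Gw$ is closed, $\dim L_w=h$, and the fiber of $X^\lambda$ over $w$ has dimension $i$. Up to conjugacy, only finitely many such sets and attracting sets occur.

We have $\dim\Sigma\le n_\lambda+\dim L-2i$. The set $Gw\cap W^\lambda$ is a finite union of $L$-orbits. Hence the image of $\Sigma$ in $W/\!/G$ has dimension at most $n_\lambda-2i+h$.

By the Hilbert–Mumford criterion and the properness of $X\to W$, every point of $X$ is conjugate to one whose limit under some $\lambda$ lies over some $\Sigma(\lambda,h,i)$. Over a given $y\in W/\!/G$, the points belonging to one triple form a set of dimension at most
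$$\dim G/P+\tfrac12(\dim W-\dim W^\lambda)+(\dim L-h)+i=m+\tfrac12(n-n_\lambda)-h+i .$$
So if the fiber of $U/G$ over $y$ has dimension $\ge k$, then $y$ lies in the image of some $\Sigma$ with $k\le\frac12(n-n_\lambda)-h+i$. That image has dimension at most $n-2k-h$. ∎

Choose $s'$ generators of $\mathbf C[W]^G$, and let $F'$ be their universal linear combination.

**Lemma (2.3)** *The complex $R\Gamma_{\mathfrak m}C(X,G,F')$ has cohomology only in degrees $n,n-2,n-4,\dots$. Each nonzero cohomology module is finite and Cohen–Macaulay of pure dimension $s'$.*

**Proof.** *Choice of a stratification.* Fix a maximal torus $T$ and a rational Weyl-invariant inner product on $\mathfrak t$. Only finitely many subspaces $\mathfrak a\subset\mathfrak t$ are Lie algebras of stabilizers $T_x$, $x\in X$. Choose an ample line bundle on $G/B$, with weights $w\theta$ at the $T$-fixed points, so general that
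$$\chi(\operatorname{pr}_{\mathfrak a}w\theta)=0\ \Longrightarrow\ \chi|_{\mathfrak a}=0 \tag{$*$}$$
for all such $\mathfrak a$, all $w$, and every root or weight $\chi$ of $V$. This excludes finitely many hyperplanes of $\theta$.

The variety $X$ is projective over $W$, so it has a Kirwan–Ness stratification for this bundle ([K], [T, §1], [HL, §2.1]). Each stratum $\mathcal S$ has the following description.

- There is an element $\beta\in\mathfrak t_{\mathbf Q}$, zero for the semistable stratum, and a one-parameter subgroup $\lambda$ in its direction, with centralizer $L$ and parabolic $P$.
- There is a set $U$, the $L$-semistable locus of a component of $X^\lambda$ for the linearization shifted by $\beta$.
- We have $\mathcal S=G\times^PU^+$, where $U^+\to U$ is the attracting affine bundle.
- The normal bundle $N$ of $\mathcal S$ has negative $\lambda$-weights along $U$.

By the symmetry of the tangent weights, the codimension $c$ of $\mathcal S$ satisfies $2c=n-\dim V^\lambda$.

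Let $T_\beta$ be the identity component of the common kernel of the roots and weights of $V$ that vanish on $\beta$. It is central in $L$ and acts trivially on $U$. We claim that $L'=L/T_\beta$ has finite stabilizers on $U$.

Let $x\in U$. After conjugating in $L$, we may assume that $T_x^0$ is a maximal torus of $L_x$. Its Lie algebra $\mathfrak a$ contains $\beta$. By semistability it acts trivially on the fiber of the shifted bundle, so $\beta=\operatorname{pr}_{\mathfrak a}w\theta$ for some $w$. Then $(*)$ gives $T_x^0\subset T_\beta$, so $L'_x$ contains no nontrivial torus. Closed orbits in $U$ have reductive stabilizers, which are therefore finite. Every orbit closure contains a closed orbit, so the claim follows.

*Cohomology with supports in $\mathcal S$.* We show that this is $C(U,L,F')[-2c]$, following [T, §§2, 7]. Filter $\mathcal H^c_{\mathcal S}(\mathcal A_{X,G})$ by order of pole, and then by the number of conormal factors. The quotients are
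$$\mathcal A_{\mathcal S,G}\otimes\Lambda^iN^*\otimes\det N\otimes\operatorname{Sym}^kN .$$
The term $(i,k)=(c,0)$ is a subcomplex. Its inclusion, and restriction to $U$, give maps from $C(\mathcal S,G,F')[-2c]$ to the two complexes in question. To see that they are quasi-isomorphisms, put $F'=0$.

Equivariant cohomology on $\mathcal S$ is $P$-equivariant cohomology on $U^+$, and there $\mathcal A_{\mathcal S,G}$ is quasi-isomorphic to $\mathcal A_{U^+,P}$. We compute it by pushing down to $U$, taking Lie algebra cochains of the nilradical of $\mathfrak p$, and then taking $L$-invariants. The forms on $U^+$, the functions on $\mathfrak p$ and the cochains all have $\lambda$-weights $\le0$, and the part of weight zero is $\mathcal A_{U,L}$. For $(i,k)\ne(c,0)$ the remaining factor has negative weights, so it contributes no invariants. This proves both assertions.

*Conclusion.* Put $\rho=\dim T_\beta$. Then
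$$C(U,L,F')=C(U,L',F')\otimes\mathbf C[\mathfrak t_\beta].$$
The set $U$ is open in $(V^\lambda\oplus\mathfrak t_\beta)\times\tilde{\mathfrak l}'$. Its quotient by $L'$ is projective over $W^\lambda/\!/L$, which is finite over $W/\!/G$. By 2.2 and 2.1, the first factor is a Cohen–Macaulay module of dimension $s'$ placed in degree $d=\dim V^\lambda+\rho$.

The ring $\mathbf C[\mathfrak l']^{L'}\otimes\mathbf C[\mathfrak t_\beta]$ is finite over $S^G$. Its elements of positive degree from $\mathbf C[\mathfrak l']^{L'}$ annihilate the cohomology of the first factor, for reasons of degree. So $R\Gamma_{\mathfrak m}$ simply replaces $\mathbf C[\mathfrak t_\beta]$ by its local cohomology at $0$, which lies in total degrees $-\rho-2i$, $i\ge0$. The stratum therefore contributes in degrees
$$2c+d-\rho-2i=n-2i .$$
The long exact sequences of the stratification now break into short exact sequences, and the lemma follows. ∎

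**Proposition (2.4)** *The modules $H_j(K_{\mathcal N}(F))$ vanish for $j$ odd or negative. The nonzero ones are finite, Cohen–Macaulay of pure dimension $s$, and supported on $LC$.*

**Proof.** For $\vartheta\in\Theta$, contraction with $\vartheta$ is a homotopy from multiplication by $\vartheta F$ to zero. This proves the statement on supports.

We prove the rest first for $W$. Let $\sigma:X\to W$ be the projection. For $f=0$, the complex $\mathcal A_{X,G}$ is a Koszul complex on $X\times\mathfrak g$. The wedge product identifies it, up to shift, with its dual with values in $\omega_X$. The same holds for $W$.

The Grothendieck dual of $\sigma^*:\mathcal A_{W,G}\to R\sigma_*\mathcal A_{X,G}$ is therefore an equivariant $\mathcal A_{W,G}$-linear map $\sigma_*$ in the opposite direction, preserving Hodge degree. The composite $\sigma_*\sigma^*$ is multiplication by $\sigma_*1=\deg\sigma$. By linearity, both maps persist when $dF'\wedge$ is added to the differentials. So $C(W,G,F')$ is a direct summand of $C(X,G,F')$ over $S^G$. Since $\dim W-m=n$, Lemma 2.3 proves the proposition for $W$.

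Take as generators for $W$ the $p_i$, a nondegenerate invariant form $q$ on $\mathfrak g$, and further invariants vanishing on $V$. Set the coefficient of $q$ equal to $1$, and those of the further invariants equal to $0$. These $s'-s$ equations cut the support down to dimension at most $s$. So they form a regular sequence on each homology module, and the conclusion holds for $F+q$.

Finally, filtering by degree in $S$ shows that the cohomology of $(\Omega_{\mathfrak g}\otimes S,\ \iota+dq\wedge)$ is $S$-free on one invariant class of degree $m$. Represent this class by an invariant cocycle. By the same filtration, multiplication by it is a quasi-isomorphism $C(V,G,F)[-m]\to C(W,G,F+q)$. ∎

**Theorem (2.5)** *Let $G$ be connected, $V$ orthogonal, and $\mu_G(f,y)<\infty$. Then $H_j(K_{\mathcal N}(f))=0$ for $j$ odd or negative, and*
$$\nu(f,y)=\dim H_0(K_{\mathcal N}(f)).$$

**Proof.** The $t_i=a_i-\partial_if$ are parameters on $LC$, so they form a regular sequence on each module of 2.4. Thus
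$$H_j(K_{\mathcal N}(f))=H_j(K_{\mathcal N}(F))/(t),$$
and the total dimension of $H_0$ is constant in the family $f_t$. It remains to show that a nondegenerate closed critical orbit $G/H$ contributes $1$.

Let $N$ be its normal space, of dimension $c=n-m+\dim H$. Over a neighborhood of its image in $Y$, the orbit is the whole critical scheme. Taking cohomology first for $df\wedge$ gives $\Omega_{G/H}\otimes\det N^*\otimes S$, shifted by $c$. On this, $\iota$ is the Koszul differential of $G\times^H\mathfrak h\subset G/H\times\mathfrak g$. Hence the cohomology of $C(V,G,f)$ is
$$(\mathbf C[\mathfrak h]\otimes\det N^*)^H[-c].$$

Let $e_1,\dots,e_r$ be the degrees of the basic invariants of $H^0$. The local cohomology of $\mathbf C[\mathfrak h]^{H^0}$ has a one-dimensional top piece, in total degree $r-2\sum e_i=-\dim H$. Transgression identifies the indecomposable invariants with the primitive generators of $H^*(\mathfrak h)$, so $H$ acts on the top piece by $\det\mathfrak h$. Also $\det N=\det\mathfrak h$, because $\det V$ and $\det\mathfrak g$ are trivial. So there is exactly one invariant class in degree $c-\dim H=n-m$. ∎

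For a torus $\mathcal N=\{0\}$. The statements about $H_0$ and $H_1$ then give the following.

**Corollary (2.6)** *Tori have property (R). Moreover, if $G$ is a torus and $\mu_G(f)<\infty$, then the equivariant vector fields annihilating $f$ are generated by the invariant Koszul relations among the partials of $f$ and the vector fields of $\mathfrak g$.*

## 3. The contribution of the nilpotent orbits

Fix $f\in\mathcal O_{Y,0}$ with $\mu_G(f)<\infty$. For a complex with finite-dimensional homology in degrees $j\ge0$ only, put
$$\Delta=\dim H_1-\dim H_0 .$$
For a triangle $A\to B\to C$ of such complexes,
$$\Delta(B)=\Delta(A)+\Delta(C)-\operatorname{rank}\bigl(H_2(C)\to H_1(A)\bigr). \tag{$**$}$$
Similarly, $\Delta$ cannot increase from one page of a spectral sequence to the next.

**Proposition (3.1)** $\ \mu_G(f)-\nu(f)=\Delta(K_{\mathcal N\setminus0}(f))$.

**Proof.** By 2.5, the triangle $K_0\to K_{\mathcal N}\to K_{\mathcal N\setminus0}$ gives the exact sequence
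$$0\to H_1(K_{\mathcal N\setminus0})\to H_0(K_0)\to H_0(K_{\mathcal N})\to H_0(K_{\mathcal N\setminus0})\to0 .\qquad∎$$

Let $\mathbb O=Ge$ be a nonzero nilpotent orbit, with associated homomorphism $\varphi:SL_2\to G$. From now on, weights refer to the diagonal torus of $SL_2$. We use the following notation.

- $Z$ is the centralizer of $\varphi$, and $\mathfrak g_e=\mathfrak z\oplus\mathfrak u$, where $\mathfrak u=\bigoplus_{i>0}\mathfrak u_i$.
- $V_i\subset\ker e$ is the part of weight $i$, and $\bar V_i\subset V/eV$ is the part of weight $-i$.
- $N=\mathfrak g/[\mathfrak g,e]$. Its part of weight $0$ is $\mathfrak z$.

Then $V_0=\bar V_0$ is the fixed space of $\varphi$, an orthogonal $Z$-module. Put $\mathcal O_0=\mathbf C[V_0]\otimes_{\mathbf C[Y]}\mathcal O_{Y,0}$, and let $J\subset\mathcal O_0$ be the Jacobian ideal of $f|V_0$. Critical points of $f|V_0$ are critical for $f$, and $V_0/\!/Z\to Y$ is finite. Hence
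$$\mu_0=\dim(\mathcal O_0/J)^Z<\infty .$$

**Proposition (3.2)** *The complex $K_{\mathbb O}(f)$ has an increasing exhaustive filtration with quotients $D_0,D_1,\dots$. The homology of $D_k$ is the limit of a spectral sequence with*
$$E_1=\bigl(\mathcal O_{\ker e}\otimes\Lambda(V/eV)\otimes\Lambda\mathfrak u^*\otimes\operatorname{Sym}^kN\bigr)^Z .$$
*The generators have the following homological degrees:*

| generator | $V_i^*$ | $\bar V_i$ | $\mathfrak u_i^*$ | weight $-i$ in $N$ |
|---|---|---|---|---|
| degree | $i$ | $i+1$ | $i-1$ | $i+2$ |

*We have $d_1=d_{\mathfrak u}+\partial$, where $d_{\mathfrak u}$ is the Lie algebra differential and $\partial$ is the Koszul differential $\bar v\mapsto(\partial_vf)|_{\ker e}$. The differential $d_r$ raises the degree in $\Lambda\mathfrak u^*$ minus the degree in $\Lambda(V/eV)$ by $2r-1$.*

**Proof.** Let $c$ be the codimension of $\mathbb O$, and filter $\mathcal H^c_{\mathbb O}(\mathcal O_{\mathfrak g})$ by order of pole. The quotients are the homogeneous bundles with fibers $\operatorname{Sym}^kN\otimes\det N$. The character $\det N$ of $G_e$ is trivial, since $\mathbb O$ is symplectic. By Shapiro's lemma,
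$$D_k=(\Omega_V\otimes\Lambda\mathfrak u^*\otimes\operatorname{Sym}^kN)^Z,$$
with differential $\iota_e+d_{\mathfrak u}+df\wedge$.

We determine the grading. An invariant of polynomial degree $b$ on $\mathfrak g$ has a value of weight $2b$ at $e$. In the same way, a normal vector of weight $w$ counts with degree $w-2$. Since $m=\sum(i+1)\dim(\mathfrak g_e)_i$, the factor $\det N[-c]$ contributes $-m$. So an element of $D_k$ with form degree $p$, cochain degree $l$ and weight $w$ has homological degree
$$j=n-p-l-w+2k .$$

Take cohomology first for $\iota_e$. This double complex converges because $p+l$ is bounded, and $d_r$ raises $p+l$ by $2r-1$. The Koszul complex of the linear map $e$ has homology $\mathcal O_{\ker e}\otimes\Lambda(V/eV)^*$.

The top element of $\Lambda(V/eV)^*$ has $p+w=\sum(i+1)\dim V_i=n$. It is also $G_e$-invariant. Indeed, the $Z$-module $V_i$ is symplectic for odd $i$ and orthogonal for even $i$, so
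$$\textstyle\prod\det V_i=\prod(\det V_i)^{i+1}=\det V=1 .$$
Contraction into this top element gives the stated $E_1$, degrees and differential. ∎

In each degree, $E_1$ is finite over $\mathcal O_{Y,0}$, and $\Theta f$ annihilates $E_2$. So all the homology groups above are finite-dimensional. Note that $D_k$ has no homology in degrees less than $2k$. Note also that $\varphi(-1)\in Z$, so only elements of even weight occur in $E_1$.

**Lemma (3.3)** *Suppose $Z^0$ is a torus. Let $r(e)$ be the dimension of the space of degree 1 classes in $E_2(D_0)$ which have a representative in the ideal generated by $\mathfrak u^*$. Then*
$$\Delta(K_{\mathbb O})\le r(e)-\mu_0 .$$

**Proof.** Restriction to the Slodowy slice at $e$ maps $K_{\mathbb O}$ to a filtered complex with quotients $\bar D_k=D_k/(\mathfrak u^*)$.

In degrees $0$ and $1$, the page $E_1(\bar D_0)$ is the Koszul complex $(\mathcal O_0\otimes\Lambda V_0)^Z$ of $f|V_0$. Its further terms in degree 2 are functions, which are killed by $\partial$. By the last statement of 3.2, no higher differential affects degrees $\le1$. Hence $\dim H_0(\bar D_0)=\mu_0$, and $H_1(\bar D_0)$ is the first homology of this Koszul complex. Call its dimension $\kappa$.

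The connecting map
$$H_2(\bar D_1)=(\mathfrak z\otimes\mathcal O_0/J)^Z\longrightarrow H_1(\bar D_0)$$
is induced by the part of $\iota$ linear in the coordinates of the slice. It sends $\zeta\in\mathfrak z$ to its vector field on $V_0$. By 2.6, applied to $Z^0$, it is onto.

The map $H_2(D_1)\to H_2(\bar D_1)$ is also onto, since the kernel of $D_1\to\bar D_1$ has no homology below degree 2. So $H_2(D_1)\to H_1(D_0)$ has rank at least $\kappa$. By $(**)$,
$$\Delta(K_{\mathbb O})\le\Delta(D_0)-\kappa .$$

The differential $d_{\mathfrak u}$ vanishes on $\mathcal O_0\otimes\Lambda V_0$. Therefore $E_2(D_0)$ has dimension at least $\mu_0$ in degree 0, and at most $\kappa+r(e)$ in degree 1. The lemma follows. ∎

## 4. Roberts' conjecture

We begin with $G=SL_2\times T$ or $G=SL_3\times T$, where $T$ is a torus. For every nonzero nilpotent element, $Z^0$ is then a torus.

**Proposition (4.1)** *If $e$ is regular, then $r(e)\le\mu_0$.*

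**Proof.** Here $\mathfrak u_1=0$, and $\mathfrak u_2^*$ is spanned by one invariant element $\gamma$. The degree 1 part of the ideal $(\mathfrak u^*)$ is $\gamma\mathcal O_0^Z$. For $\vartheta\in(\mathcal O_0\otimes V_0)^Z$ we have $d_1(\gamma\vartheta)=\pm\gamma\,\vartheta f$, so $\gamma J^Z$ consists of boundaries. ∎

The remaining orbit is that of $e=E_{13}\in\mathfrak{sl}_3$. Let $\alpha,\beta,\gamma$ be the basis dual to the basis $E_{12},E_{23},E_{13}$ of $\mathfrak u$. These have degrees $0,0,1$, and $d_{\mathfrak u}\gamma=\pm\alpha\beta$. The group $Z$ is the product of $T$ and $\{\operatorname{diag}(t,t^{-2},t)\}$. We call the exponents of $t$ *charges*.

Write $V_0=V^{SL_3}\oplus V_0'$, where $V_0'$ comes from the nontrivial $SL_3$-summands. Let $I\subset\mathcal O_0$ be the ideal of $V^{SL_3}$. Put
$$B=(\mathfrak u_1^*\otimes V_1^*\otimes\mathcal O_0)^Z,$$
and define $\psi:B\to\mathcal O_0^Z$ by $d_{\mathfrak u}\eta=\alpha\beta\,\psi(\eta)$.

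**Lemma (4.2)** *The image of $\psi$ is $I^Z$. Its kernel is the image under $d_{\mathfrak u}$ of the invariant functions of degree 2 on $\ker e$.*

**Proof.** By flatness we may use polynomial coefficients. We may also ignore $T$, since taking invariants is exact. Decompose $V$ into irreducible $SL_3$-modules of highest weights $(a_i,b_i)$.

The module of highest weight $(a,b)$ is the part of bidegree $(a,b)$ in
$$\mathbf C[X_1,X_2,X_3,Y_1,Y_2,Y_3]/(\textstyle\sum X_kY_k).$$
In it, $\ker e$ is spanned by the $(a+1)(b+1)$ monomials in $X_1,X_2,Y_2,Y_3$. So it has the basis
$$E_{12}^kE_{23}^l(X_2^aY_2^b),\qquad 0\le k\le a,\quad 0\le l\le b .$$

On the $i$-th summand, denote the coordinates with $(k,l)=(0,0),(1,0),(0,1),(2,0),(1,1),(0,2)$ by $v_i,x_i,y_i,x_i',z_i,y_i'$, when they exist. Up to a common sign, $d=d_{\mathfrak u}$ is given by
$$dx_i=\alpha v_i,\quad dy_i=\beta v_i,\quad dx_i'=\alpha x_i,\quad dy_i'=\beta y_i,\quad dz_i=\alpha y_i+\beta x_i .$$
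The first two formulas give the image of $\psi$.

Up to a common sign, the charges of $v_i,\alpha,\beta$ are $2(b_i-a_i),3,-3$, and $d$ preserves charge. The space $B$ is the direct sum of three parts, spanned by the invariant multiples of the $\alpha x_i$, of the $\beta y_i$, and of the $\alpha y_i$ and $\beta x_i$.

We show that the first part consists of boundaries; the second is symmetric. Consider an invariant $M\alpha x_i$, where $M$ is a monomial in the $v$'s. If $a_i\ge2$, it is $d(Mx_i')$. If $a_i=1$, then $\alpha x_i$ has charge at least $4$, so $M$ has charge at most $-4$. Hence $M$ is divisible by some $v_j$ with $a_j\ge2$, or by some $v_jv_k$ with $a_j=a_k=1$. In these two cases we use
$$\alpha v_jx_i=d(x_ix_j-v_ix_j'),\qquad 2\alpha v_jv_kx_i=d(v_jx_ix_k+v_kx_ix_j-v_ix_jx_k).$$

Now consider the third part. Modulo the $dz_i$, it is the invariant part of a free module with one generator $\omega_i$ for each nontrivial summand. Here $\omega_i$ is $\alpha y_i$ or $-\beta x_i$, and $\psi(\omega_i)=v_i$ up to a common sign. The kernel of $\psi$ is spanned by invariant monomial multiples of the relations
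$$\kappa_{ij}=v_i\omega_j-v_j\omega_i .$$
If $a_i\ge1$ and $b_j\ge1$, then $\kappa_{ij}=d(x_iy_j)$. So $\kappa_{ij}$ is a boundary unless $a_i=a_j=0$ or $b_i=b_j=0$.

Suppose $a_i=a_j=0$; the other case is symmetric. Then $\kappa_{ij}$ has positive charge. Any invariant monomial multiple of it therefore contains a factor $v_k$ with $a_k\ge1$, and
$$v_k\kappa_{ij}=v_i\kappa_{kj}-v_j\kappa_{ki}$$
is a boundary. ∎

**Proposition (4.3)** *For $e=E_{13}$ we have $r(e)\le\mu_0$.*

**Proof.** The degree 1 part of the ideal $(\mathfrak u^*)$ is
$$\gamma\mathcal O_0^Z\ \oplus\ \alpha\beta(\mathcal O_0\otimes V_0)^Z\ \oplus\ \alpha\beta\gamma\,\mathcal O_0^Z\ \oplus\ B .$$
The differential $d_1$ is injective on the first summand. So $r(e)$ is at most the dimension of this space modulo the first summand and the boundaries. We bound the other three summands in turn. Below, $\vartheta\in(\mathcal O_0\otimes V_0)^Z$ and $\eta\in B$.

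The boundaries $d_1(\gamma\vartheta)=\pm\alpha\beta\vartheta\pm\gamma\,\vartheta f$ eliminate the second summand.

The boundaries of $\alpha\beta\gamma\vartheta$ and $\gamma\eta$ are $\pm\alpha\beta\gamma\,\vartheta f$ and $\pm\alpha\beta\gamma\,\psi(\eta)$. So the third summand contributes at most $\dim(\mathcal O_0/(I+J))^Z$.

By 4.2, the fourth summand reduces to $I^Z$ by means of $\psi$. Modulo the second summand, the boundaries of $(\mathfrak u_1^*\otimes V_1^*\otimes\mathcal O_0\otimes V_0)^Z$ give $(IJ)^Z$. Let $J'\subset I$ be the ideal generated by the partials of $f|V_0$ along $V_0'$. We have $\mathfrak u_1\bar V_1=V_0'$ and $d_{\mathfrak u}\partial=-\partial d_{\mathfrak u}$. Therefore the boundaries of $(\mathfrak u_1^*\otimes\bar V_1\otimes\mathcal O_0)^Z$ give $(J')^Z$. Altogether,
$$r(e)\le\dim\bigl(\mathcal O_0/(I+J)\bigr)^Z+\dim\bigl(I/(J'+IJ)\bigr)^Z .$$

The right side equals $\mu_0$ provided that $(I\cap J)^Z=(J'+IJ)^Z$. To see this, suppose $\vartheta f\in I$. Then the $V^{SL_3}$-component of $\vartheta$, restricted to $V^{SL_3}$, annihilates $f|V^{SL_3}$. By 2.6 it is a combination of Koszul relations and vector fields of $\mathfrak z$. These extend to invariant fields on $V_0$ annihilating $f|V_0$. After subtracting them, the $V^{SL_3}$-component of $\vartheta$ has coefficients in $I$. Hence $\vartheta f\in J'+IJ$. ∎

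We turn to the counterexample. Let $\mathbf 3$ and $\mathbf 5$ be the irreducible representations of $SO(3)$ of these dimensions. Both are real.

**Theorem (4.4)** *Let $G=SO_3\times SO_3$ and $V=(\mathbf 3\otimes\mathbf 5)\oplus(\mathbf 5\otimes\mathbf 3)$. Let $f$ be an invariant germ with no quadratic terms and with $\mu_G(f)<\infty$. Then*
$$\mu_G(f)=\nu(f)+1 .$$

Such germs exist by 1.2.

**Proof.** Let $e_1,e_2$ be nonzero nilpotent elements of the two factors. The set $\mathcal N\setminus0$ consists of the orbits of $e_1$ and $e_2$, which are closed in it, and the open orbit of $e_1+e_2$.

Under the first factor, $V$ is the sum of five copies of $\mathbf 3$ and three copies of $\mathbf 5$. So for $e_1$ we have $V_0=0$, $\dim V/e_1V=8$ and $\mathfrak u=\mathbf Ce_1$. Here $Z$ is the second factor, and it has no invariants in $V_2=\mathbf 5$ or in $\mathfrak z$. The case of $e_2$ is the same.

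Under the diagonal, $V$ is twice $\mathbf 3\oplus\mathbf 5\oplus\mathbf 7$. So for $e=e_1+e_2$ we have $V_0=0$, $\dim V/eV=6$, $Z=1$ and $\mathfrak u=\mathbf Ce_1\oplus\mathbf Ce_2$.

Define the *order* of a differential form on $V$ to be its polynomial degree plus its form degree. The element $1\in E_1$ corresponds to the top element of $\Lambda(V/eV)^*$, so it has order $\dim V/eV$. Let $\gamma_i$ be dual to $e_i$. By 3.2, the following table lists all terms of degree $\le2$ in all the $E_1(D_k)$. Orders are given in brackets.

| orbit | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $e_1$ | $1\ [8]$ | $\gamma_1\ [8]$ | none |
| $e_2$ | $1\ [8]$ | $\gamma_2\ [8]$ | none |
| $e_1+e_2$ | $1\ [6]$ | $\gamma_1,\gamma_2\ [6]$ | $\gamma_1\gamma_2\ [6]$, $V_2^*\ [7]$ |

First replace $f$ by $0$. The construction of 3.2 still applies, its terms are finite-dimensional in each degree, and all maps now preserve order. The first two orbits have $\Delta=0$.

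For the third orbit, no differential goes from degree 2 to degree 1. For $V_2^*$ this follows from the orders, and for $\gamma_1\gamma_2$ it follows from the last statement of 3.2. So this orbit has $\Delta=2-1=1$. The connecting map in $(**)$ goes from orders 6 and 7 to order 8, so it is zero. Hence
$$\Delta(K_{\mathcal N\setminus0}(0))=1 .$$

For the given $f$, filter $K_{\mathcal N\setminus0}(f)$ by order. The spectral sequences of 3.2 apply to each step of this filtration. By the table, the subcomplex of order $\ge9$ has no homology in degrees $\le2$, so we may divide by it.

The resulting finite filtration has a spectral sequence which begins with the homology for $f=0$. In degrees $\le2$ this homology has orders between 6 and 8. There are no linear invariants, so $df\wedge$ raises order by at least 3. Hence no differential connects two of these terms, and $\Delta(K_{\mathcal N\setminus0}(f))=1$. Now apply 3.1. ∎

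**Theorem (4.5)** *For a compact Lie group $G_c$ the following are equivalent.*

*1) For every real representation of $G_c$, the number $\mu_G(f)$, when finite, is conserved under invariant deformations and equals $\nu(f)$.*

*2) The Lie algebra of $G_c$ contains no copy of $\mathfrak{so}(4)$.*

*3) Its derived algebra is $0$, $\mathfrak{su}(2)$ or $\mathfrak{su}(3)$.*

**Proof.** Every nonempty root system other than $A_1$ and $A_2$ contains two strongly orthogonal roots, and $\mathfrak{su}(3)$ does not contain $\mathfrak{so}(4)$. So 2) and 3) are equivalent.

Assume 3). By 1.2 and 2.6 we may take $G=SL_2\times T$ or $G=SL_3\times T$. Then 3.1, $(**)$, 3.3, 4.1 and 4.3 give
$$0\le\mu_G(f)-\nu(f)\le\sum_{\mathbb O\ne0}\Delta(K_{\mathbb O})\le0 .$$
Conservation follows from 1.1.

If 2) fails, then $G$ has a reductive subgroup mapping onto $SO_3\times SO_3$. By 4.4 and 1.2, $G$ does not have property (R). ∎

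The slice theorem gives a local form of the result, valid for any group.

**Corollary (4.6)** *Let $V$ be an orthogonal representation of a reductive group $G$, and suppose $\mu_G(f,y)<\infty$. If the isotropy algebra of the closed orbit over $y$ does not contain $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, then $\mu_G(f,y)=\nu(f,y)$.*
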